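\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\NS}{NS}

\title[Chern--Weil formulae by counting sections]{Chern--Weil formulae for $\I$-good metrics by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

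\begin{document}

\begin{abstract}
We give a short proof of Xia's Chern--Weil formula, which computes the non-pluripolar Chern numbers of $\I$-good vector bundles on the Riemann--Zariski space. We first show, by a dimension count, that an $\I$-good current of positive mass is squeezed between $(1-\epsilon)T_k$ and $T_k$, where $T_k$ is defined by finitely many sections. This bound survives pull-backs and reduces both sides of the formula to ordinary intersection numbers. The same count also yields the volume formula for Hermitian pseudo-effective line bundles.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this paper is to prove the Chern--Weil formula of \cite{Xia24} directly from classical facts about multiplier ideals and the monotonicity of non-pluripolar masses.

\subsection{Background}
Mumford \cite{Mum77} showed that the Chern forms of a metric with good singularities still compute the Chern numbers of the underlying bundle. The natural metrics on mixed Shimura varieties are more singular. For the line bundle of Jacobi forms, Burgos Gil--Kramer--K\"uhn \cite{BKK16} found that the Chern integral is instead the degree of a b-divisor. Botero--Burgos Gil--Holmes--de Jong \cite{BBHJ22} extended this to line bundles with almost asymptotically algebraic singularities. Xia treated ample line bundles in \cite{Xia23}, and vector bundles with arbitrary $\I$-good singularities in \cite{Xia24}.

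\subsection{Main results}
Let $X$ be a connected projective manifold of dimension $n$, with Riemann--Zariski space $\mathfrak{X}$. The main theorem of \cite{Xia24} is the following.

\begin{maintheorem}[=Theorem~\ref{thm:CW}]\label{thm:A}
Let $\hat E_1,\dots,\hat E_m$ be $\I$-good Griffiths positive Hermitian or Finsler vector bundles on $X$. For every homogeneous Chern polynomial $P$ of degree $n$,
\[
\int_{\mathfrak{X}}P(\mathbf{c}_i(\hat E_j))=\int_X P(c_i(\hat E_j)).
\]
\end{maintheorem}

The left-hand side is defined by intersecting b-divisors, and the right-hand side by non-pluripolar products. We take $\I$-goodness in the widest sense of \cite{Xia24}, so the masses may vanish. We also recover the results of that paper on arbitrary plurisubharmonic (psh) metrics.

\begin{maintheorem}[=Theorem~\ref{thm:line}+Theorem~\ref{thm:vol}]\label{thm:B}
If $\hat L=(L,h)$ is a line bundle on $X$ with a psh metric, then its b-divisor $\D(\hat L)$ is nef and
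\[
(\D(\hat L)^n)=\lim_{m\to\infty}\frac{n!}{m^n}\,h^0\bigl(X,L^m\otimes\I(h^m)\bigr).
\]
For $n$ such bundles, $(\D(\hat L_1),\dots,\D(\hat L_n))\ge\int_X c_1(\hat L_1)\wedge\dots\wedge c_1(\hat L_n)$, with equality if they are $\I$-good.
\end{maintheorem}

Our proof of Theorem~\ref{thm:A} rests on one estimate. Let $T=c_1(\hat L)$, and let $T_k$ be its approximation by global generators of $\I(h^k)$, where $k$ is a power of $2$. In Definition~\ref{def:order} we introduce a preorder $\lesssim$ on currents. It is preserved by surjective pull-backs, and both b-divisors and non-pluripolar masses increase with it.

\begin{maintheorem}[=Theorem~\ref{thm:squeeze}]\label{thm:C}
Assume that $\hat L$ has positive mass and that its potential satisfies $P[\varphi]=P[\varphi]_{\I}$. Then for every rational $\epsilon\in(0,1)$ and all large $k$,
\[
(1-\epsilon)T_k\lesssim T\lesssim T_k .
\]
\end{maintheorem}

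For the currents $T_k$ the Chern--Weil formula is the classical one on a blow-up. Theorem~\ref{thm:C} transfers it to $T$, and at the same time to mixed products and pull-backs.

\subsection{Relation with earlier proofs}
The proof in \cite{Xia24} starts from the theorem of Darvas--Xia \cite{DX22,DX24} that $\I$-good potentials are the limits of analytic singularities for the pseudometric $d_S$ of \cite{DDNL21}. It then needs the $d_S$-continuity of mixed masses, and the stability of $\I$-goodness under tensor products and smooth pull-backs. Behind these lie the Monge--Amp\`ere theory of envelopes and strong openness, and, for the volume formula, Bonavero's Morse inequalities. The recent treatments \cite{Xia26a,Xia26b,Xia26c} extend the line bundle case to transcendental classes, and they also pass through the theorem of Darvas--Xia.

None of this is used here. Its place is taken by Lemma~\ref{lma:count}, which says that multiplication by a general section is injective on a quotient space. From \cite{Xia24} we take the definitions and the idea of working on a fiber product of projective bundles, but no result. Our method needs sections, so it does not reach the transcendental extensions.

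Several ideas have earlier sources. Deducing a Chern--Weil formula from a two-sided bound by algebraic singularities is the method of \cite{BBHJ22}, where such a bound is the hypothesis. Lower approximants like ours occur in \cite{DX24}, where they come from \cite[Lemma~4.3]{DDNL21}. Lemma~\ref{lma:count} is an algebraic counterpart of that lemma, with the same threshold $1-\epsilon^n$. It is also related to the Diskant inequality of \cite{BFJ09}, and its proof is a variant of the usual proof of Kodaira's lemma. The currents $T_k$ come from Demailly's approximation, in the form used for Fujita's theorem in \cite{DEL00}. Step~3 of Proposition~\ref{prop:key} adapts an integrability argument of \cite{DPS01}.

\subsection{Conventions}
Manifolds are connected, complex projective and of positive dimension. A \emph{model} of $X$ is a birational morphism $\pi\colon X'\to X$ from a manifold. We often omit $\pi^*$, and we write line bundles additively. Unless stated otherwise, a \emph{current} is a closed positive $(1,1)$-current with class in $\NS^1(X)_{\R}$. We set $\ddc=\frac{\mathrm{i}}{2\pi}\partial\bar\partial$ and $\theta_u=\theta+\ddc u$, and write $u\preceq v$ for $u\le v+O(1)$. The generic Lelong number along a prime divisor $\Gamma$ on a model is denoted by $\nu(\cdot,\Gamma)$, with $\nu([\Gamma],\Gamma)=1$. Wedge products of currents are the non-pluripolar products of \cite{BEGZ10}. They are symmetric and multilinear.

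\section{Preliminaries}\label{sec:prel}

Let $X$ be a manifold of dimension $n$. In this section we recall the definitions and the known results that we need.

\subsection{Envelopes}
Let $\theta$ be a smooth closed real $(1,1)$-form. We use the following standard facts \cite{Dem12,GZ17}. The set $\{u\in\PSH(X,\theta):\sup u=0\}$ is compact in $L^1$. Each $\nu(\cdot,\Gamma)$ is upper semicontinuous on $\PSH(X,\theta)$. On a model, every $\pi^*\theta$-psh function is the pull-back of a $\theta$-psh function. Finally, $T\ge\sum_{\Gamma\subseteq X}\nu(T,\Gamma)[\Gamma]$ for every current $T$ (Siu's decomposition).

For $\varphi\in\PSH(X,\theta)$, let $(\varphi+c)\wedge0$ be the largest $\theta$-psh function below $\varphi+c$ and $0$. It has the same singularity type as $\varphi$. As $c\to\infty$, it increases almost everywhere to a $\theta$-psh function $P[\varphi]$. Let $\I(\varphi)$ be the sheaf of holomorphic germs $g$ such that $|g|^2e^{-\varphi}$ is integrable, and set
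\[
P[\varphi]_{\I}=\sup\{\psi\in\PSH(X,\theta):\psi\le0,\ \I(m\psi)=\I(m\varphi)\text{ for all integers }m>0\}.
\]
A psh metric on a line bundle $L$ is written $h_0e^{-\varphi}$, where $h_0$ is smooth with curvature $\theta$ and $\varphi\in\PSH(X,\theta)$. Thus $c_1(\hat L)=\theta_\varphi$.

\begin{definition}\label{def:good}
A line bundle $\hat L$ with a psh metric is \emph{strictly $\I$-good} if $\int_X\theta_\varphi^n>0$ and $P[\varphi]=P[\varphi]_{\I}$. A singular Hermitian line bundle is \emph{$\I$-good} if it is a finite tensor product of strictly $\I$-good bundles and their duals.
\end{definition}

The first notion is the $\I$-goodness of \cite[Section~1]{Xia24}. The second includes both it and the extension in \cite[Section~7]{Xia24}.

\begin{theorem}[Monotonicity \cite{WN19,DDNL18}]\label{thm:mono}
If $u_i,v_i\in\PSH(X,\theta_i)$ and $u_i\preceq P[v_i]$ for $i=1,\dots,n$, then
\[
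\int_X\theta_{1,u_1}\wedge\dots\wedge\theta_{n,u_n}\le\int_X\theta_{1,v_1}\wedge\dots\wedge\theta_{n,v_n}.
\]
\end{theorem}

The case $u_i\preceq v_i$ is \cite[Theorem~1.1]{DDNL18}. Replacing $v_i$ by $P[v_i]$ does not change the mass, since masses are continuous along increasing sequences \cite[Theorem~1.2, Remark~2.5]{DDNL18}.

\subsection{Multiplier ideals and volumes}
We need three classical consequences of the Ohsawa--Takegoshi theorem and Nadel vanishing.
\begin{enumerate}
\item[(M1)] If $\varphi$ is quasi-psh and $g_1,\dots,g_N$ are local generators of $\I(\varphi)$, then locally $\varphi\le\log\sum|g_i|^2+O(1)$ \cite[Section~3]{Dem92}.
\item[(M2)] If $\varphi,\psi$ are quasi-psh, then $\I(\varphi+\psi)\subseteq\I(\varphi)\I(\psi)$ \cite{DEL00}.
\item[(M3)] There is an ample line bundle $H$ on $X$ such that $\mathcal{O}(M+H)\otimes\I(h)$ is globally generated for every line bundle $M$ with a psh metric $h$ \cite{Siu98}, \cite[Chapter~6]{Dem12}.
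\end{enumerate}
For a $\Q$-divisor $D$, set $\vol D=\limsup n!\,m^{-n}h^0(mD)$, where $m$ is sufficiently divisible. We use two facts from \cite[Sections~1.4 and~2.2]{Laz04}.
\begin{enumerate}
\item[(V1)] If $N,M$ are line bundles and $N$ is nef, then $h^0(mN+M)=(N^n)m^n/n!+O(m^{n-1})$.
\item[(V2)] If $A,B$ are nef $\Q$-divisors, then $\vol(A-B)\ge(A^n)-n(A^{n-1}\cdot B)$.
\end{enumerate}

\subsection{b-divisors}
A \emph{b-class} on $X$ is a family of real numerical cycle classes $\beta_{X'}$, one on each model, compatible with push-forward. In codimension one it is called a \emph{b-divisor}. Convergence and the pseudo-effective order $\le$ are defined model by model. The pseudo-effective cones are closed and contain no line. A b-class is \emph{Cartier} if it is obtained by pulling back a class from one model. The \emph{nef} b-divisors (resp.\ \emph{base-point free} b-classes) form the closure of the cone of nef (resp.\ base-point free) Cartier ones. We refer to \cite[Section~1]{DF22} for these notions.

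Dang--Favre \cite[Section~3]{DF22} define the product $\D\cdot\beta$ of a nef b-divisor and a base-point free b-class. It is again base-point free. It is additive, positively homogeneous and increasing in each variable. When $\D$ is Cartier, it is the ordinary product on all sufficiently high models. The intersection number
\[
(\D_1,\dots,\D_n)=\deg(\D_1\cdots\D_n\cdot[X])
\]
is symmetric, and continuous along decreasing sequences of nef b-divisors. These products extend to differences by linearity.

The b-divisor of a current $T$ is given by
\[
\D(T)_{X'}=\Bigl\{\pi^*T-\sum_{\Gamma\subseteq X'}\nu(T,\Gamma)[\Gamma]\Bigr\}\in\NS^1(X')_{\R}.
\]
It is pseudo-effective and additive in $T$. We extend $\D$ and the non-pluripolar product to differences of currents by linearity, and set $\D(\hat L)=\D(c_1(\hat L))$.

We call $T$ \emph{algebraic} if $T=c\,\ddc\log\sum|s_i|^2$ in local trivializations, where $c\in\Q_{>0}$ and the $s_i$ are finitely many non-zero sections of a line bundle. On a model principalizing their base ideal,
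\[
\pi^*T=\alpha+[F],
\]
where $F$ is an effective $\Q$-divisor and $\alpha$ is a smooth semipositive form representing a semiample $\Q$-divisor. So $\D(T)$ is the nef Cartier b-divisor determined by $\{\alpha\}$. If $f\colon Y\to X$ is surjective, then $f^*T$ is algebraic and $\D(f^*T)=f^*\D(T)$. Non-pluripolar products do not charge proper analytic subsets, so for algebraic currents we have
\begin{equation}\label{eq:classical}
(\D(T_1),\dots,\D(T_n))=\int_{X'}\alpha_1\wedge\dots\wedge\alpha_n=\int_XT_1\wedge\dots\wedge T_n.
\end{equation}

\section{Two-sided approximation}\label{sec:approx}

Let $X$ be a manifold of dimension $n$.

\subsection{A preorder on currents}
The following is a variant of the $P$-order of \cite{Xia26c} in which the cohomology class may change.

\begin{definition}\label{def:order}
Let $\lesssim$ be the smallest transitive relation on currents such that $S\lesssim T$ in each of the following cases:
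\begin{enumerate}
\item[(a)] $T-S$ is positive;
\item[(b)] $S=\theta_u$ and $T=\theta_v$ for some $\theta$, with $u\preceq P[v]$.
\end{enumerate}
\end{definition}
Since $v\preceq P[v]$, case (b) includes the case $u\preceq v$.

\begin{lemma}\label{lma:order}
If $S\lesssim T$, then $\D(S)\le\D(T)$, and $f^*S\lesssim f^*T$ for every surjective morphism $f\colon Y\to X$. If $S_i\lesssim T_i$ for $i=1,\dots,n$, then $\int_XS_1\wedge\dots\wedge S_n\le\int_XT_1\wedge\dots\wedge T_n$.
\end{lemma}
\begin{proof}
It suffices to consider a single step (a) or (b), in a single variable. In case (a), all the assertions follow from additivity and positivity.

In case (b), the inequality of masses is Theorem~\ref{thm:mono}. Upper semicontinuity gives $\nu(u,\Gamma)\ge\nu(P[v],\Gamma)\ge\nu(v,\Gamma)$ for all $\Gamma$, so $\D(S)\le\D(T)$. Finally,
\[
f^*\bigl((v+c)\wedge0\bigr)\le(f^*v+c)\wedge0\le P[f^*v].
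\]
Preimages of null sets under $f$ are null, so letting $c\to\infty$ gives $f^*P[v]\le P[f^*v]$. Hence $f^*u\preceq P[f^*v]$.
\end{proof}

\subsection{The upper bound}\label{subsec:upper}
Let $\hat L$ be a line bundle with a psh metric, and write $T=c_1(\hat L)=\theta_\varphi$ with $\varphi\le0$. Take $H$ as in (M3). After adding a very ample bundle, we may assume that $H$ is an effective divisor and carries a smooth metric whose curvature is a K\"ahler form $\omega\ge\theta$.

In this section, $j,k,l$ range over $\{1,2,4,8,\dots\}$. Choose a basis $(s_{k,i})_i$ of $H^0(X,\mathcal{O}(kL+H)\otimes\I(k\varphi))$. Using the smooth metrics, set
\[
\varphi_k=\frac1k\log\sum_i|s_{k,i}|^2,\qquad T_k=\theta+\frac{\omega}{k}+\ddc\varphi_k.
\]
The current $T_k$ is algebraic. By (M3), the $s_{k,i}$ generate $\I(k\varphi)$. So (M1), (M2) and the definition of $\I(k\varphi)$ give
\begin{equation}\label{eq:phik}
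\varphi\preceq\varphi_l\preceq\varphi_k\quad(l\ge k),\qquad\int_Xe^{k(\varphi_k-\varphi)}\,\omega^n<\infty.
\end{equation}
In particular,
\begin{equation}\label{eq:upper}
T\lesssim T+\omega/k\lesssim T_k.
\end{equation}

Let $X_l$ be a model principalizing $\I(k\varphi)$ for all $k\le l$. On $X_l$, write
\[
T_k=\alpha_k+[F_k],\qquad N_k=L+H/k-F_k\qquad(k\le l).
\]
Then $kN_k$ is base-point free and $\alpha_k$ represents $N_k$. By \eqref{eq:phik}, $F_k$ increases with $k$, so the nef classes $N_k$ decrease. Their intersection numbers do not depend on the model. Hence $V_k=(N_k^n)$ decreases to a limit $V$. By \eqref{eq:upper}, Lemma~\ref{lma:order} and \eqref{eq:classical},
\begin{equation}\label{eq:massV}
\int_XT^n\le V.
\end{equation}

\subsection{The lower bound}

\begin{lemma}\label{lma:count}
On a manifold of dimension $n$, let $N$ be a semiample $\Q$-divisor and $D$ an effective $\Q$-divisor. For every rational $\epsilon\in(0,1)$,
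\[
\vol(\epsilon N-D)\ge\vol(N-D)-(1-\epsilon^n)(N^n).
\]
\end{lemma}
\begin{proof}
For sufficiently divisible $m$, a general section of $m(1-\epsilon)N$ vanishes identically on no component of $D$. Multiplication by it preserves orders of vanishing along these components, so it induces an injection
\[
H^0(m\epsilon N)/H^0(m\epsilon N-mD)\hookrightarrow H^0(mN)/H^0(mN-mD).
\]
Compare dimensions, and apply (V1) to $m\epsilon N$ and $mN$.
\end{proof}

\begin{proposition}\label{prop:key}
Assume that $V>0$, and let $\epsilon\in(0,1)$ be rational. For every large $k$, there is $w\in\PSH(X,\theta)$ with $w\le0$ such that
\begin{enumerate}
\item $\theta_w\ge(1-\epsilon)T_k+\omega/k$;
\item $\I(m\max\{w,\varphi\})=\I(m\varphi)$ for all $m>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Set $C=3n(N_1^{n-1}\cdot H)$. Since $V_k\to V>0$, every large $k$ satisfies
\begin{equation}\label{eq:choicek}
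V-C/k>(1-\epsilon^n)V_k.
\end{equation}
Fix such a $k$ and set $\eta=\theta-2\omega/k$.

\textbf{Step 1}. For each $l\ge k$, we construct $u_l\in\PSH(X,\eta)$ with $\sup u_l=0$ such that
\begin{equation}\label{eq:ul}
\eta_{u_l}\ge(1-\epsilon)T_k,\qquad\nu(u_l,\Gamma)\ge\nu(\varphi_j,\Gamma)\quad\text{for all }j\le l\text{ and all }\Gamma.
\end{equation}
On $X_l$, the $\Q$-divisor $D=F_l-F_k+3H/k$ is effective, and
\[
N_k-D=L-\tfrac2kH-F_l=N_l-\bigl(\tfrac2k+\tfrac1l\bigr)H.
\]
By (V2),
\[
\vol(N_k-D)\ge V_l-\tfrac{3n}{k}(N_l^{n-1}\cdot H)\ge V-C/k.
\]
By Lemma~\ref{lma:count} and \eqref{eq:choicek}, $\epsilon N_k-D$ has positive volume. It is therefore $\Q$-linearly equivalent to an effective $\Q$-divisor $G$. The current
\[
(1-\epsilon)\alpha_k+[G]+[F_l]
\]
has class $N_k-D+F_l=L-2H/k$. So it is the pull-back of $\eta_{u_l}$ for some $u_l\in\PSH(X,\eta)$ with $\sup u_l=0$. It dominates $(1-\epsilon)(\alpha_k+[F_k])$, and also $[F_j]$ for every $j\le l$. This proves \eqref{eq:ul}.

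\textbf{Step 2}. We let $l\to\infty$. Let $u\le0$ be the $L^1$-limit of a subsequence of $(u_l)$. Both inequalities in \eqref{eq:ul} pass to the limit, the second by upper semicontinuity. Thus $\eta_u\ge(1-\epsilon)T_k$, and for every $j$ the pull-back of $\eta_u$ to $X_j$ dominates $[F_j]$. On $X_j$, the function $u-\varphi_j$ then agrees almost everywhere with a quasi-psh function, which is bounded above. Hence
\begin{equation}\label{eq:u}
u\preceq\varphi_j\quad\text{for all }j.
\end{equation}

\textbf{Step 3}. We show that $w=u+\varphi/k$ has the required properties. Since $\omega\ge\theta$, we have $\omega_\varphi\ge0$, and so
\[
\theta_w=\eta_u+\omega_\varphi/k+\omega/k\ge(1-\epsilon)T_k+\omega/k.
\]
This is (1). On the set $\Omega=\{w>\varphi\}$ we have $-\varphi/k<u-\varphi$. By \eqref{eq:u}, there are constants $C_j$ such that
\[
e^{-j\varphi/k}\le C_j\,e^{j(\varphi_j-\varphi)}\quad\text{on }\Omega.
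\]
The right-hand side is integrable by \eqref{eq:phik}, and $j$ is arbitrarily large. So $e^{-m\varphi}$ is integrable on $\Omega$ for every $m>0$. Almost everywhere on $X$,
\[
0\le e^{-m\varphi}-e^{-m\max\{w,\varphi\}}\le\mathbf{1}_\Omega\,e^{-m\varphi}.
\]
The two weights thus differ by an integrable function, which proves (2).
\end{proof}

\begin{theorem}\label{thm:squeeze}
Assume that $\hat L$ is strictly $\I$-good, and let $\epsilon\in(0,1)$ be rational. For all large $k$ and every surjective morphism $f\colon Y\to X$,
\[
(1-\epsilon)f^*T_k\lesssim f^*T\lesssim f^*T_k.
\]
Moreover, $\D(f^*T)$ is nef.
\end{theorem}
\begin{proof}
By \eqref{eq:massV}, $V>0$. The function $w$ of Proposition~\ref{prop:key} satisfies
\[
w\le\max\{w,\varphi\}\le P[\varphi]_{\I}=P[\varphi].
\]
Therefore $(1-\epsilon)T_k\lesssim\theta_w\lesssim T$. Together with \eqref{eq:upper}, this is the two-sided bound on $X$, and it pulls back by Lemma~\ref{lma:order}. The same lemma gives
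\[
\D(f^*T)\le\D(f^*T_k)\le(1-\epsilon)^{-1}\D(f^*T)
\]
for all large $k$. As $\epsilon$ is arbitrary, $\D(f^*T)$ is the limit of the nef Cartier b-divisors $\D(f^*T_k)$.
\end{proof}

\section{Chern--Weil formulae}\label{sec:CW}

\subsection{The case of line bundles}
By Theorem~\ref{thm:squeeze}, the b-divisor of a surjective pull-back of an $\I$-good line bundle is a difference of nef b-divisors. So all the products below are defined.

\begin{theorem}\label{thm:line}
Let $Y$ be a manifold of dimension $d$. For $i=1,\dots,d$, let $f_i\colon Y\to Z_i$ be a surjective morphism of manifolds and $\hat L_i$ an $\I$-good line bundle on $Z_i$. Set $S_i=f_i^*c_1(\hat L_i)$. Then
\[
(\D(S_1),\dots,\D(S_d))=\int_YS_1\wedge\dots\wedge S_d.
\]
\end{theorem}
\begin{proof}
By multilinearity, we may assume that each $\hat L_i$ is strictly $\I$-good. Given $\epsilon$, Theorem~\ref{thm:squeeze} provides algebraic currents $S_i'$ with $(1-\epsilon)S_i'\lesssim S_i\lesssim S_i'$. For the $S_i'$, the two sides have a common value $I$ by \eqref{eq:classical}. For the $S_i$, both sides lie in $[(1-\epsilon)^dI,I]$ by Lemma~\ref{lma:order}. So each side is at least $(1-\epsilon)^d$ times the other. Let $\epsilon\to0$.
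\end{proof}

The same argument gives a projection formula. Let $q\colon W\to Y$ be a projective bundle. The push-forward of a b-class $\beta$ on $W$ is defined on a model $Y'$ of $Y$ by pushing forward $\beta_{W\times_YY'}$. It preserves the order and the degree. It also preserves base-point freeness \cite[Theorem~5.2]{DF22}, \cite[Lemma~3.6]{FL17}, a fact that is already needed to define the left-hand side of Theorem~\ref{thm:A}.

\begin{lemma}\label{lma:proj}
Let $f\colon Y\to Z$ be surjective, let $\hat L$ be $\I$-good on $Z$, and set $S=f^*c_1(\hat L)$. If $\beta$ is a difference of base-point free b-classes on $W$, then
\[
q_*(\D(q^*S)\cdot\beta)=\D(S)\cdot q_*\beta.
\]
\end{lemma}
\begin{proof}
By linearity, we may assume that $\hat L$ is strictly $\I$-good and $\beta$ is base-point free. Take an algebraic current $S'$ with $(1-\epsilon)S'\lesssim S\lesssim S'$. The b-divisor $\D(S')$ is Cartier and $\D(q^*S')=q^*\D(S')$. By the ordinary projection formula, the two sides have a common value $\gamma$ for $S'$. For $S$, both sides lie between $(1-\epsilon)\gamma$ and $\gamma$ by Lemma~\ref{lma:order}. So each side dominates $1-\epsilon$ times the other. Let $\epsilon\to0$.
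\end{proof}

\subsection{Vector bundles}
We first recall the two sides of Theorem~\ref{thm:A} from \cite[Sections~5 and~11]{Xia24}. A Griffiths positive Hermitian or Finsler metric on a vector bundle $E$ gives a psh metric on $\mathcal{O}(1)$ over the bundle $\mathbb{P}E^\vee$ of lines in $E^\vee$. By definition, $\hat E$ is $\I$-good if $\hO(1)$ is. On both sides, a Chern polynomial is interpreted by expanding it into Segre monomials with the usual universal formulae.

Consider such a monomial $s_{a_1}(\hat E_1)\cdots s_{a_m}(\hat E_m)$, where $\sum a_j=n$ and bundles may be repeated. Let $r_j+1$ be the rank of $E_j$, and set $b_j=a_j+r_j$. Let $p_j\colon Z_j=\mathbb{P}E_j^\vee\to X$ be the projection, and let $R_j=c_1(\hO(1))$ on $Z_j$. Set
\[
Y_0=X,\qquad Y_j=Z_1\times_X\dots\times_XZ_j,\qquad Y=Y_m,
\]
with projections $q_j\colon Y_j\to Y_{j-1}$, $g_j\colon Y_j\to Z_j$ and $f_j\colon Y\to Z_j$. Note that $\dim Y=\sum b_j$.

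\emph{The algebraic side.} The map $q_j$ is the projective bundle of the pull-back of $E_j$ to $Y_{j-1}$. The Segre operator sends differences of base-point free b-classes on $Y_j$ to such classes on $Y_{j-1}$:
\[
\mathbf{s}_{a_j}(\hat E_j)\beta=(-1)^{a_j}q_{j*}\bigl(\D(g_j^*R_j)^{b_j}\cdot\beta\bigr).
\]
The number $\int_{\mathfrak{X}}\mathbf{s}_{a_1}(\hat E_1)\cdots\mathbf{s}_{a_m}(\hat E_m)$ is the degree of the class obtained by applying these operators in turn to $[Y]$.

\emph{The analytic side.} Let $\Theta$ be a closed positive current of any bidegree, and let $R$ be a current with local potential $u$. Vu's relative non-pluripolar product is
\begin{equation}\label{eq:Vu}
R\cap\Theta=\lim_{t\to\infty}\mathbf{1}_{\{u>-t\}}\,\ddc\bigl(\max\{u,-t\}\,\Theta\bigr).
\end{equation}
By \cite[Section~3]{Vu21}, this limit exists and is closed and positive, and iterating the operation on the fundamental current gives the usual non-pluripolar product. It extends linearly to differences of such $\Theta$. Set
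\[
s_{a_j}(\hat E_j)\cap\Theta=(-1)^{a_j}p_{j*}\bigl(R_j^{b_j}\cap p_j^*\Theta\bigr),
\]
where the power denotes iteration and $p_j^*$ is the transpose of fiber integration. The number $\int_Xs_{a_1}(\hat E_1)\cdots s_{a_m}(\hat E_m)$ is the integral of the signed measure obtained by applying these operators in turn to $[X]$.

\begin{theorem}\label{thm:CW}
Let $\hat E_1,\dots,\hat E_m$ be $\I$-good Griffiths positive Hermitian or Finsler vector bundles on $X$. Then $\int_{\mathfrak{X}}P(\mathbf{c}_i(\hat E_j))=\int_XP(c_i(\hat E_j))$ for every homogeneous Chern polynomial $P$ of degree $n$.
\end{theorem}
\begin{proof}
It suffices to treat a Segre monomial as above. Set $S_j=f_j^*R_j$.

\textbf{Step 1}. We compute the algebraic side. By repeated use of Lemma~\ref{lma:proj}, each factor $\D(g_j^*R_j)$ can be moved inside the push-forwards $q_{j+1*},\dots,q_{m*}$, where it becomes $\D(S_j)$. Push-forward preserves degrees, so
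\begin{equation}\label{eq:alg}
\int_{\mathfrak{X}}\mathbf{s}_{a_1}(\hat E_1)\cdots\mathbf{s}_{a_m}(\hat E_m)=(-1)^n\bigl(\D(S_1)^{b_1},\dots,\D(S_m)^{b_m}\bigr).
\end{equation}

\textbf{Step 2}. We compute the analytic side. Let $q$ be a proper holomorphic submersion. The operators $q^*$ and $q_*$ are weakly continuous and commute with $\ddc$. On currents of order zero, they also commute with multiplication by locally bounded Borel functions on the base. These are the only operations in \eqref{eq:Vu}, so
\begin{equation}\label{eq:funct}
q^*(R\cap\Theta)=q^*R\cap q^*\Theta,\qquad q_*(q^*R\cap\Xi)=R\cap q_*\Xi
\end{equation}
for closed positive $\Theta$ on the base and $\Xi$ on the total space.

Let $p\colon Y\to X$ be the projection and $\Theta=S_1^{b_1}\wedge\dots\wedge S_m^{b_m}$. We claim that, for arbitrary $a_j\ge0$,
\[
s_{a_1}(\hat E_1)\cap\dots\cap s_{a_m}(\hat E_m)\cap[X]=(-1)^{a_1+\dots+a_m}p_*\Theta.
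\]
For $m=1$ this is the definition. For $m>1$, let $p'\colon Y'\to X$ and $\Theta'$ be the corresponding objects for $\hat E_2,\dots,\hat E_m$, and let $g\colon Y=Z_1\times_XY'\to Y'$ be the projection. Locally over $X$ all these spaces are products, so $p_1^*p'_*=f_{1*}g^*$ by Fubini's theorem. By \eqref{eq:funct},
\[
R_1^{b_1}\cap p_1^*p'_*\Theta'=R_1^{b_1}\cap f_{1*}g^*\Theta'=f_{1*}\bigl(S_1^{b_1}\cap g^*\Theta'\bigr)=f_{1*}\Theta.
\]
Applying $p_{1*}$ proves the claim by induction. For $\sum a_j=n$, we obtain
\begin{equation}\label{eq:an}
\int_Xs_{a_1}(\hat E_1)\cdots s_{a_m}(\hat E_m)=(-1)^n\int_YS_1^{b_1}\wedge\dots\wedge S_m^{b_m}.
\end{equation}

The right-hand sides of \eqref{eq:alg} and \eqref{eq:an} are equal by Theorem~\ref{thm:line}.
\end{proof}

\section{The volume formula}\label{sec:vol}

Let $X$ be a manifold of dimension $n$. This section is not needed for Theorem~\ref{thm:A}. We show that Proposition~\ref{prop:key} also covers metrics that are not $\I$-good. We keep the notation of Section~\ref{subsec:upper}.

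\begin{theorem}\label{thm:vol}
For every line bundle $\hat L$ with a psh metric, $\D(\hat L)$ is nef and
\[
(\D(\hat L)^n)=V=\lim_{m\to\infty}\frac{n!}{m^n}\,h^0\bigl(X,\mathcal{O}(mL)\otimes\I(m\varphi)\bigr).
\]
For $n$ such bundles, $(\D(\hat L_1),\dots,\D(\hat L_n))\ge\int_Xc_1(\hat L_1)\wedge\dots\wedge c_1(\hat L_n)$.
\end{theorem}
\begin{proof}
\textbf{Step 1}. We show that $\D(T_k)$ decreases to $\D(T)$. Let $\Gamma$ be a prime divisor on a model $X'$, with coefficient $e$ in $K_{X'/X}$. Near a general point of $\Gamma=\{z=0\}$, we have
\[
\varphi\le\nu(\varphi,\Gamma)\log|z|^2+O(1),\qquad\varphi_k=\nu(\varphi_k,\Gamma)\log|z|^2+O(1).
\]
So \eqref{eq:phik} and the change of variables formula give
\[
0\le\nu(\varphi,\Gamma)-\nu(\varphi_k,\Gamma)<(e+1)/k.
\]
The series $\sum_{\Gamma\subseteq X'}\nu(\varphi,\Gamma)[\Gamma]$ has finite mass. By dominated convergence, the decreasing sequence $\D(T_k)_{X'}$ tends to $\D(T)_{X'}$.

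It follows that $\D(T)$ is nef and $(\D(T)^n)=V$. For $n$ bundles with approximations $T_{i,k}$, \eqref{eq:classical}, \eqref{eq:upper} and Lemma~\ref{lma:order} give
\[
(\D(T_{1,k}),\dots,\D(T_{n,k}))\ge\int_Xc_1(\hat L_1)\wedge\dots\wedge c_1(\hat L_n).
\]
Letting $k\to\infty$ proves the last assertion.

\textbf{Step 2}. We bound $h_m=h^0(X,\mathcal{O}(mL)\otimes\I(m\varphi))$ from above. Fix $k$ and write $m=tk+r$ with $0\le r<k$. By (M2), $\I(m\varphi)\subseteq\I(k\varphi)^t$, so
\[
h_m\le h^0(X_k,mL-tkF_k)\le h^0(X_k,tkN_k+rL).
\]
By (V1), $\limsup n!\,m^{-n}h_m\le V_k$. Letting $k\to\infty$, we get the upper bound $V$.

\textbf{Step 3}. We bound $h_m$ from below by multiplying with one auxiliary section, as in \cite{DX24}. We may assume that $V>0$. Take $\epsilon,k,w$ as in Proposition~\ref{prop:key}. For $m\ge k$, set $t=\lfloor(1-\epsilon)m/k\rfloor$. The weight $mw-tk\varphi_k$ defines a psh metric on $mL-t(kL+H)-H$, because its curvature is
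\[
m\theta_w-tkT_k-\omega\ge0.
\]
By (M3), there is a non-zero section $\sigma$ of $mL-t(kL+H)$ such that $|\sigma|^2e^{tk\varphi_k-mw}$ is integrable. A section of $tkN_k$ on $X_k$ is the same as a section $s$ of $t(kL+H)$ on $X$ with $|s|^2=O(e^{tk\varphi_k})$. For such an $s$, the product $\sigma s$ is a section of $\mathcal{O}(mL)\otimes\I(mw)$. By Proposition~\ref{prop:key}(2), $\I(mw)\subseteq\I(m\varphi)$. Hence $h_m\ge h^0(X_k,tkN_k)$, and (V1) gives
\[
\liminf_{m\to\infty}n!\,m^{-n}h_m\ge(1-\epsilon)^nV_k\ge(1-\epsilon)^nV.
\]
Let $\epsilon\to0$.
\end{proof}

\begin{remark}
Strict $\I$-goodness is sometimes defined by the condition $0<\int_XT^n=\lim n!\,m^{-n}h_m$. Definition~\ref{def:good} implies this condition by Theorems~\ref{thm:line} and~\ref{thm:vol}. Conversely, assume the condition, and let $\psi$ be a candidate in the definition of $P[\varphi]_{\I}$. By (M1), $\max\{\psi,\varphi\}\preceq\varphi_k$ for all $k$. So $\max\{\psi,\varphi\}$ has the same mass $V>0$ as $\varphi$. Two comparable potentials with the same positive mass have the same envelope $P[\cdot]$ \cite[Theorem~1.3]{DDNL18}, so $\psi\le P[\varphi]$. Thus $P[\varphi]_{\I}\le P[\varphi]$, which is the only inequality used in Theorem~\ref{thm:squeeze}. Our results therefore hold with either definition.
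\end{remark}

\begin{remark}
The quasi-projective version of the mixed formula in \cite[Section~10]{Xia24} concerns bundles that extend to compactifications. It follows by applying Theorems~\ref{thm:line} and~\ref{thm:vol} on a compactification $Y$ dominating all of them, since the boundary carries no non-pluripolar mass.
\end{remark}

\end{document}
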